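\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\tw}{\textup{tw}}
\newcommand{\Wone}{\textup{W[1]}}
\newcommand{\pEmb}{\ensuremath{p\textsc{-Emb}}}
\newcommand{\pPin}{\ensuremath{p\textsc{-Pinned-Emb}}}
\newcommand{\problem}[4]{\begin{center}\fbox{\parbox{12cm}{#1\\
\hspace*{1.5em}\begin{tabular}[t]{rp{8.5cm}}
\textit{Instance:}&#2.\\ \textit{Parameter:}&#3.\\ \textit{Problem:}&#4.
\end{tabular}}}\end{center}}

\title{\Large\bf The parameterized complexity of subgraph isomorphism\\
for hereditary pattern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grohe conjectured that subgraph isomorphism is \Wone-hard for every
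class of patterns of unbounded tree-width. We prove this for
hereditary classes up to a subpolynomial gap: the problem is
\Wone-hard unless the $h$-vertex patterns in the class have tree-width
$h^{o(1)}$. More precisely, it is hard whenever the patterns contain
arbitrarily large cliques, or arbitrarily large walls or bicliques as
induced minors. This yields the exact conjectured dichotomy for
hereditary classes that have bounded degree, exclude a minor, or
exclude a forest as an induced minor. Our reduction builds a host
graph in which the paths of the pattern can be folded only at a few
carefully placed vertices. An argument with periodic points shows
that no embedding can exploit them. Suitable patterns are supplied by
recent structure theorems on induced minors.
\end{abstract}

\section{Introduction}
Finding a copy of a small pattern $H$ in a large graph $G$ is a basic
task of algorithmic graph theory, and its difficulty depends strongly
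on the pattern. Paths can be found in fpt time, whereas finding
cliques is the standard \Wone-hard problem. One would like to know
where the border lies. So for every class $\K$ of graphs we consider:
\problem{$\pEmb(\K)$}{A graph $H\in\K$ and a graph $G$}{$|V(H)|$}{Decide
whether $G$ has a subgraph, not necessarily induced, that is isomorphic
to $H$}

If $\K$ has bounded tree-width, then $\pEmb(\K)$ is fixed-parameter
tractable~\cite{plevoi,ayz}. Grohe~\cite{gro} conjectured that it is
\Wone-hard for all other classes. The corresponding questions have
been answered for homomorphisms~\cite{gro}, for induced
subgraphs~\cite{ctw}, and for counting subgraphs~\cite{curmar}.
However, hardness of a colored or a counting problem need not carry
over to the uncolored decision problem, since a complicated host graph
may contain a solution for purely extremal reasons. Lin and
Chen~\cite{linche} used this effect to find $k$-edge induced subgraphs
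in fpt time, although counting them is hard.

Accordingly, hardness of $\pEmb(\K)$ has been proved only for special
classes. If the cores of the patterns have unbounded tree-width, it
follows from~\cite{gro}, but this says nothing about bipartite
patterns. Lin~\cite{lin} settled the long-standing case of bicliques.
Chen, Grohe and Lin~\cite{cgl} treated grids, unsubdivided walls, and
more generally patterns that have what they call rigid skeletons.

In this paper we study all \emph{hereditary} classes, i.e., classes
closed under deleting vertices. This is the setting in which Jansen
and Marx~\cite{janmar} classified the cases solvable in randomized
polynomial time. Our main result is the following.

\begin{theo}\label{theo:main}
Let $\K$ be a recursively enumerable hereditary class of graphs. Then
$\pEmb(\K)$ is \Wone-hard, unless there are $c,\varepsilon>0$ such that
every $H\in\K$ with $h\ge 2$ vertices satisfies
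\[
\tw(H)\le 2^{c\cdot(\log h)^{1-\varepsilon}}.
\]
\end{theo}

In particular, the problem is hard if for some $\delta>0$ infinitely
many patterns have tree-width at least $h^\delta$. We derive
Theorem~\ref{theo:main} from a structural criterion, which does not
depend on how fast the tree-width grows.

\begin{theo}\label{theo:minors}
Let $\K$ be a recursively enumerable hereditary class of graphs. Then
$\pEmb(\K)$ is \Wone-hard, unless there is an $r\in\mathbb N$ such that
no graph in $\K$ contains the clique $K_r$ as a subgraph, the biclique
$K_{r,r}$ as an induced minor, or the wall $W_r$ as an induced minor.
\end{theo}

\subsection*{Our approach}
The usual reduction from the clique problem builds a host graph with a
homomorphism $\pi$ onto the pattern $H$. Every embedding $\varphi$ of
$H$ then gives an endomorphism $\psi=\pi\circ\varphi$ of $H$. If $\psi$
is an automorphism, we can read off a clique from $\varphi$. The whole
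difficulty is to exclude the other endomorphisms, which fold $H$ into
a part of the host.

Consider a subdivided wall, and call its subdivided edges
\emph{threads}. The host contains many copies of each thread. The
copies of a single thread of length $\ell$ may form a large subdivided
biclique. If all threads of $H$ have lengths that are suitable
multiples of $\ell$, then this biclique contains all of $H$. We cannot
prescribe the lengths, as we have to work with whatever patterns the
class contains.

Our host graph branches neither at the ends of a thread nor in its
middle, but at two \emph{gates} close to the ends. A thread of $H$ that
turns around at a gate has too few edges left to reach a vertex of
degree three, unless it is longer than the thread on which it travels.
Thus $\psi$ can send a thread only along a thread that is at most as
long. This does not yet stop long threads from folding. But $H$ is
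finite, so $\psi$ has periodic points, and along a periodic orbit the
lengths cannot drop. Hence the threads at a periodic vertex are mapped
exactly, and their other ends are periodic, too. In this way
periodicity spreads over all of $H$.

We apply this argument to three kinds of patterns: long subdivisions
of cubic graphs, their line graphs, and \emph{constellations}. A
constellation consists of disjoint paths and of an independent set
whose vertices have neighbors on all the paths. Examples are the
graphs of Pohoata~\cite{poh}, which have tree-width $\Theta(\sqrt h)$
but contain no large wall as an induced minor. In a constellation the
host has to branch at the vertices of high degree as well, and we must
lead the argument around them. Finally, a theorem of Chudnovsky, Hajebi
and Spirkl~\cite{chs16} shows that these patterns, together with
cliques and bicliques, suffice for Theorem~\ref{theo:minors}.
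Theorem~\ref{theo:main} then follows from a tree-width bound of
Chudnovsky, Codsi, Fischer and Lokshtanov~\cite{ccfl}.

Our host graph is a product in the style of~\cite{gro}. Giving some
pattern vertices a single copy, and giving paths of degree-two vertices
private copies, are ideas from~\cite{cgl}. The periodicity argument
extends the classical fact that a locally injective endomorphism of a
finite connected graph is an automorphism~\cite{nes}. Our endomorphisms
are not known in advance to be locally injective, and the gates make up
for this.

\subsection*{Exact dichotomies}
In several large families of graphs, unbounded tree-width forces one of
the structures in Theorem~\ref{theo:minors}. There we obtain the
conjectured dichotomy with no gap. Moreover, if the input may prescribe
the images of some pattern vertices, then all our results hold for
arbitrary recursively enumerable classes.

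We do not settle Grohe's conjecture itself. Our theorems say nothing
about $\pEmb(\K)$ for classes that are not hereditary. There are also
hereditary classes of unbounded tree-width that escape
Theorem~\ref{theo:minors}, such as those formed by layered
wheels~\cite{sintro,cfhsw}. We make no claim about their complexity.

\subsection*{Organization of our paper}
Section~\ref{sec:pre} fixes the notation and states the results that we
use. In Section~\ref{sec:templates} we define the host graph and prove
the periodicity argument. Section~\ref{sec:rigid} treats the three kinds
of patterns. The main theorems are proved in
Section~\ref{sec:reduction}, and the exact dichotomies in
Section~\ref{sec:exact}. An appendix contains a routine Ramsey argument
on constellations.

\section{Preliminaries}\label{sec:pre}
We write $\mathbb N$ for the set of positive integers and
$[k]:=\{1,\ldots,k\}$.

\subsection*{Parameterized complexity}
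We use the standard notions from~\cite{flugro}. All hardness results
are under deterministic many-one fpt-reductions. As usual, the
condition $H\in\K$ is a promise if $\K$ is not decidable. Besides the
\Wone-hardness of the clique problem we need:

\begin{theo}[Lin~\cite{lin}]\label{theo:lin}
$\pEmb(\{K_{r,r}\mid r\in\mathbb N\})$ is \Wone-hard.
\end{theo}

\subsection*{Graphs}
Graphs are finite, nonempty and simple, and classes are closed under
isomorphism. An \emph{embedding} is an injective homomorphism. Note
that an endomorphism of a finite graph that is surjective on the
vertices is an automorphism. The \emph{length} $\ell(T)$ of a path $T$
is its number of edges.

A \emph{junction} is a vertex of degree at least $3$. A \emph{thread} is
a path between two distinct junctions all of whose inner vertices have
degree $2$. In particular, an edge between two junctions is a thread. A
connected graph with at least one edge is \emph{threaded} if every edge
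lies on a thread. This thread is then unique. A \emph{directed thread}
is a thread with a choice of its first vertex.

\subsection*{Tree-width and induced minors}
By $\tw(H)$ we denote the tree-width of $H$, and by $W_r$ the
$(r\times r)$-wall. An \emph{induced minor} of a graph is obtained by
deleting vertices and contracting edges.

\begin{theo}[{\cite[Lemma 3.6]{aakst}}]\label{theo:walls}
For every $r$ there is an $f$ such that every graph with $W_f$ as an
induced minor has an induced subgraph that is a subdivision of $W_r$ or
the line graph of a subdivision of $W_r$.
\end{theo}

\begin{defn}[\bf constellation]
An \emph{$(s,l)$-constellation} is a graph $H$ with an independent set
$Z$ of size $s$ such that $H-Z$ has exactly $l$ components, each of
them is a path, and every $z\in Z$ has a neighbor on each of these
paths.
\end{defn}

\begin{theo}[Chudnovsky, Hajebi and Spirkl~\cite{chs16}]\label{theo:chs}
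For all $r,s,l$ there is an $f$ such that every graph with $K_{f,f}$ as
an induced minor has $W_r$ as an induced minor or an
$(s,l)$-constellation as an induced subgraph.
\end{theo}

\begin{theo}[Chudnovsky, Codsi, Fischer and Lokshtanov~\cite{ccfl}]\label{theo:ccfl}
For every $r$ there are $c,\varepsilon>0$ with the following property.
If a graph $H$ with $h\ge2$ vertices has no subgraph $K_r$ and has
neither $K_{r,r}$ nor $W_r$ as an induced minor, then
$\tw(H)\le 2^{c\cdot(\log h)^{1-\varepsilon}}$.
\end{theo}

\section{Templates}\label{sec:templates}
Let $k\ge4$ be the size of the clique that we look for. A template
tells each vertex of the pattern which of the $k$ clique vertices it
has to remember.

\begin{defn}[\bf template]\label{def:template}
Let $H$ be a threaded graph. A \emph{$k$-template} on $H$ assigns to
every junction $u$ a set $S(u)\subseteq[k]$ with $|S(u)|\le2$ and
declares some threads to be \emph{gated}, such that:
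\begin{itemize}
\item[(T1)] For every $i\in[k]$ the junctions $u$ with $i\in S(u)$,
together with the threads that have both ends among them, form a
connected graph.
\item[(T2)] Every two-element subset of $[k]$ equals $S(u)$ for some
junction $u$.
\item[(T3)] If a thread with ends $u$ and $w$ is not gated, then it has
length $1$ or $S(u)=S(w)$.
\item[(T4)] Every gated thread $v_0\ldots v_\ell$ has an \emph{offset}
$a\ge1$ at $v_0$ and an offset $b\ge1$ at $v_\ell$, where
$\ell>3\cdot\max\{a,b\}$. The vertices $v_a$ and $v_{\ell-b}$ are its
\emph{gates}.
\end{itemize}
We extend $S$ to all of $V(H)$. The inner vertices of a thread that is
not gated get the common set of its ends. On a gated thread as in (T4)
we let
\[
S(v_p):=\begin{cases}
S(v_0), & \text{if $p\le a$},\\
S(v_0)\cup S(v_\ell), & \text{if $a<p<\ell-b$},\\
S(v_\ell), & \text{if $p\ge\ell-b$}.
\end{cases}
\]
A vertex $v$ is \emph{closed} if $S(u)\subseteq S(v)$ for every neighbor
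$u$ of $v$.
\end{defn}

Observe that $|S(v)|\le4$ for all $v$, and that every vertex other than
a junction or a gate is closed. Moreover, by (T1), for every $i\in[k]$
the vertices $v$ with $i\in S(v)$ induce a connected subgraph of $H$.

\begin{defn}[\bf product]
Let $H$ be a graph with a $k$-template and $G$ a graph. The vertices of
$H\otimes G$ are the pairs $(v,f)$, where $v\in V(H)$ and
$f:S(v)\to V(G)$ satisfies $\{f(i),f(j)\}\in E(G)$ for all distinct
$i,j\in S(v)$. Two vertices $(u,f)$ and $(v,g)$ are adjacent if
$\{u,v\}\in E(H)$ and the functions $f$ and $g$ agree on
$S(u)\cap S(v)$.

We say that $(v,f)$ lies \emph{over} $v$. The \emph{shadow} of an
embedding $\varphi$ of $H$ into $H\otimes G$ is the map
$\psi:V(H)\to V(H)$ such that $\varphi(v)$ lies over $\psi(v)$ for all
$v$. It is an endomorphism of $H$. The template is \emph{rigid} if, for
every $G$, the shadow of every embedding of $H$ into $H\otimes G$ is an
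automorphism.
\end{defn}

\begin{lem}\label{lem:clique}
Let $H$ have a rigid $k$-template. Then a graph $G$ has a clique of
size $k$ if and only if $H$ embeds into $H\otimes G$.
\end{lem}

\begin{proof}
If $f:[k]\to V(G)$ enumerates a clique, then $v\mapsto(v,f|_{S(v)})$ is
an embedding.

Conversely, let $\varphi$ be an embedding. Its shadow $\psi$ is an
automorphism, so $\varphi\circ\psi^{-1}$ is an embedding that sends
every $v$ to a vertex $(v,f_v)$. The vertices $v$ with $i\in S(v)$
induce a connected graph. Hence they all have the same value
$x_i:=f_v(i)$. By (T2) the vertices $x_1,\ldots,x_k$ are pairwise
adjacent.
\end{proof}

For the rest of this section fix a $k$-template on $H$, a graph $G$,
and an embedding $\varphi$ of $H$ into $H\otimes G$ with shadow $\psi$.
We will use the following facts repeatedly.
\begin{itemize}
\item[(P1)] If $S(u)\subseteq S(v)$, then every vertex over $v$ has at
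most one neighbor over $u$.
\item[(P2)] If $\psi(v)$ is closed, then $\psi$ is injective on the
neighbors of $v$. In particular, $\deg(v)\le\deg(\psi(v))$.
\item[(P3)] $\psi$ maps every junction to a junction or a gate.
\end{itemize}
Indeed, in (P1) the only possible neighbor of $(v,f)$ over $u$ is
$(u,f|_{S(u)})$. This implies (P2), as $\varphi$ is injective. And (P3)
follows from (P2), because all other vertices are closed and have
degree $2$.

\begin{lem}[\bf no turning]\label{lem:thread}
Let $T=t_0\ldots t_\ell$ and $T'=v_0\ldots v_{\ell'}$ be threads with
$\ell\le\ell'$, $\psi(t_0)=v_0$, and $\psi(t_1)=v_1$. Then
$\psi(t_p)=v_p$ for all $p\le\ell$. If $\ell<\ell'$, then $v_\ell$ is a
gate.
\end{lem}

\begin{proof}
Assume that the first assertion fails, and let $p<\ell$ be minimum with
$\psi(t_{p+1})\ne v_{p+1}$. Then $v_p$ is an inner vertex of $T'$, so
$\psi(t_{p+1})=v_{p-1}=\psi(t_{p-1})$. Thus $\varphi(t_p)$ has two
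neighbors over $v_{p-1}$, and $S(v_{p-1})\not\subseteq S(v_p)$ by (P1).
This is only possible if $T'$ is gated, say with offsets $a$ at $v_0$
and $b$ at $v_{\ell'}$, and $p=\ell'-b$.

So at most $b$ edges of $T$ remain after $t_p$. By (T4) we have
$\ell'-2b>a$. Hence the $b$ vertices $v_{p-1},\ldots,v_{p-b}$ lie
strictly between the two gates and are closed. By (P2) the image of $T$
cannot turn around at any of them. Therefore $\psi(t_\ell)$ is one of
these vertices, which contradicts (P3).

The second assertion follows from the first and (P3).
\end{proof}

If the case $\ell<\ell'$ of Lemma~\ref{lem:thread} occurs, we say that
$T$ \emph{stalls} on $T'$. Now we come to the periodicity argument. Call
a thread \emph{closed} if both of its ends are closed.

\begin{lem}[\bf periodicity]\label{lem:periodic}
Assume that every thread has a closed end, and that the closed
junctions together with the closed threads form a connected graph.
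Assume furthermore:
\begin{itemize}
\item[(R1)] $\psi$ maps some nonempty set of closed junctions into
itself.
\item[(R2)] No thread stalls.
\item[(R3)] If $\psi$ maps a closed thread isomorphically onto a thread
$T'$, then $T'$ is closed.
\end{itemize}
Then $\psi$ is an automorphism.
\end{lem}

\begin{proof}
Let $R$ be the union of all sets $A$ of closed junctions with
$\psi(A)=A$. Then $\psi(R)=R$, i.e., $\psi$ permutes $R$. Every map of a
finite nonempty set into itself has a periodic orbit, so
$R\ne\emptyset$ by (R1).

Let $D$ be the set of directed threads whose first vertex is in $R$.
For $T=t_0t_1\ldots$ in $D$ let $\sigma(T)\in D$ be the unique directed
thread that begins with $\psi(t_0)\psi(t_1)$.

\medskip\noindent\textit{Claim.} $\sigma$ is a permutation of $D$, and
$\psi$ maps every $T\in D$ isomorphically onto $\sigma(T)$.

\medskip\noindent\textit{Proof of the claim.} Two threads with the same
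image under $\sigma$ have the same first vertex, as $\psi$ permutes $R$.
They also have the same second vertex by (P2), since all vertices in
$R$ are closed. So $\sigma$ is injective, hence a permutation, and
\[
\sum_{T\in D}\ell(\sigma(T))=\sum_{T\in D}\ell(T).
\]
By (R2) we have $\ell(\sigma(T))\le\ell(T)$ for every $T\in D$. Thus
equality holds for every $T$, and Lemma~\ref{lem:thread} gives the
claim.\hfill$\dashv$

\medskip
Let $D'\subseteq D$ consist of the closed threads in $D$, and let $A$ be
the set of their last vertices. By the claim and (R3) we have
$\sigma(D')\subseteq D'$, and therefore $\sigma(D')=D'$. It follows that
$\psi(A)=A$, so $A\subseteq R$. In other words, a closed thread with one
end in $R$ has both ends in $R$. By connectivity, $R$ contains all
closed junctions.

Hence every thread belongs to $D$ in at least one direction, and by the
claim it is contained in the image of $\psi$. So $\psi$ is surjective.
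\end{proof}

\section{Some rigid templates}\label{sec:rigid}
For every $k\ge4$ we fix, in a computable way, a connected cubic planar
graph $X_k$ together with a model of the $(k\times k)$-grid as a minor.
For instance, extend the grid to a plane triangulation and replace
every vertex of degree $d$ by a cycle of length $d$. For
$x\in V(X_k)$ let
\begin{equation}\label{eq:S}
S(x):=\begin{cases}
\{i,j\}, & \text{if $x$ is in the branch set of the grid vertex $(i,j)$},\\
\emptyset, & \text{if $x$ is in no branch set}.
\end{cases}
\end{equation}
The $i$th row and the $i$th column of the grid form a connected graph.
So the vertices $x$ with $i\in S(x)$ induce a connected subgraph of
$X_k$. Let $N$ and $m$ be the numbers of vertices and edges of $X_k$.

\begin{defn}[\bf long subdivision]
A subdivision of $X_k$ is \emph{long} if all of its threads have length
greater than $4N\cdot(2Nm^2+1)$.
\end{defn}

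Note that there is no upper bound on the lengths or on their ratios.

\begin{lem}\label{lem:subdivision}
Every long subdivision $H$ of $X_k$ has a rigid $k$-template.
\end{lem}

\begin{proof}
There are at most $m^2$ numbers of the form $|\ell(T)-\ell(T')|$ with
threads $T$ and $T'$. Hence we can choose $q\in[2Nm^2+1]$ such that
\begin{equation}\label{eq:generic}
|\ell(T)-\ell(T')|\notin\{q,2q,\ldots,2Nq\}\quad\text{for all threads $T,T'$}.
\end{equation}
Every thread has length greater than $4Nq$. Assign to the junctions $x$
pairwise distinct numbers $o(x)\in\{q,2q,\ldots,Nq\}$. We use the sets
from~\eqref{eq:S} and let every thread be gated, with offset $o(x)$ at
its end $x$. This is a $k$-template in which all junctions are closed.

Let $\varphi$ be an embedding of $H$ into some $H\otimes G$ with shadow
$\psi$. We verify the conditions of Lemma~\ref{lem:periodic}. Only (R1)
and (R2) are not immediate.

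If $T$ stalls on $T'$, then $\ell(T)$ is the distance along $T'$ from an
end of $T'$ to one of its gates. So $\ell(T)=o(x)$ or
$\ell(T)=\ell(T')-o(x)$ for some junction $x$. The former is impossible
since $\ell(T)>4Nq$, and the latter by~\eqref{eq:generic}. This proves
(R2).

For (R1) we show that $\psi$ maps every shortest thread $T$ onto a
shortest thread. For a junction $x$ let $Y_x$ be the subgraph induced
by the vertices at distance at most $o(x)$ from $x$. It is a subdivided
claw with center $x$ whose leaves are gates. As $S$ is constant on
$Y_x$, the vertices over $Y_x$ induce a disjoint union of copies of
$Y_x$.

By (P3), each end of the path $\varphi(T)$ is the center or a leaf of
such a copy. The path is too long to stay inside one copy. When it
leaves a copy, it enters the part over the middle of some thread $T'$.
There it can neither end, by (P3), nor turn around, by (P2). So it
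crosses from one gate of $T'$ to the other, which takes at least
$\ell(T)-2Nq>\ell(T)/2$ edges. Consequently this happens exactly once.

Let $x$ and $y$ be the ends of this thread $T'$. The part of
$\varphi(T)$ in the copy of $Y_x$ joins a leaf to itself, to the center,
or to another leaf. So its length is $0$, $o(x)$, or $2\cdot o(x)$. The
same holds for $y$. Thus
\[
\ell(T)=\ell(T')+\alpha\cdot o(x)+\beta\cdot o(y)
\quad\text{for some $\alpha,\beta\in\{-1,0,1\}$}.
\]
By~\eqref{eq:generic} we get $\alpha\cdot o(x)+\beta\cdot o(y)=0$. As
$o(x)$ and $o(y)$ are positive and distinct, $\alpha=\beta=0$. Hence
$\ell(T')=\ell(T)$, and $\psi$ maps the ends of $T$ to $x$ and $y$. So
(R1) holds for the set of ends of shortest threads.
\end{proof}

\begin{rem}
The proof needs different offsets at the two ends of a thread. If all
offsets were equal, a shortest thread could be shifted so that both of
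its ends lie over gates, and the periodicity argument would have no
starting point.
\end{rem}

\begin{lem}\label{lem:line}
The line graph $H$ of every long subdivision of $X_k$ has a rigid
$k$-template.
\end{lem}

\begin{proof}
The graph $H$ has one triangle for every $x\in V(X_k)$, and its
junctions are exactly the vertices that lie in a triangle. We give the
set $S(x)$ to all three vertices of the triangle of $x$. The threads
are the edges of the triangles and the paths between different
triangles. The latter have length at least $4$, and we let them be
gated with both offsets equal to $1$. This is a $k$-template in which
all junctions are closed.

Every endomorphism maps triangles to triangles, hence junctions to
junctions. This gives (R1). It also gives (R2), since no junction is
mapped to a gate. As all threads are closed, (R3) holds, too.
\end{proof}

Now we turn to constellations.

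\begin{defn}[\bf ample and trimmed constellations]
Let $H$ be a constellation with independent set $Z$.
\begin{itemize}
\item[(C1)] $H$ is \emph{$d$-ample} if no path in $H-Z$ with at most $d$
vertices contains neighbors of two distinct vertices of $Z$.
\item[(C2)] $H$ is \emph{trimmed} if there are distinct $y,y'\in Z$ such
that on every component of $H-Z$ one end is the only neighbor of $y$
and the other end is the only neighbor of $y'$.
\end{itemize}
\end{defn}

Up to a shift of $d$, the first notion is from~\cite{chs16}. The
vertices in $Z\setminus\{y,y'\}$ may have any number of neighbors on
each path, in any order.

\begin{lem}\label{lem:constellation}
Every trimmed $(6k+7)$-ample $(k+2,k)$-constellation $H$ has a rigid
$k$-template.
\end{lem}

\begin{proof}
Let $Z=\{y,y',z_1,\ldots,z_k\}$ with $y,y'$ as in (C2), and let
$P_1,\ldots,P_k$ be the components of $H-Z$. By (C1) no vertex has two
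neighbors in $Z$. We call the neighbors of $z_1,\ldots,z_k$
\emph{posts}. Every post is an inner vertex of some $P_i$ and has
degree $3$. The vertices in $Z$ have degree at least $k\ge4$, and all
remaining vertices have degree $2$. Thus $H$ is threaded, and it has
three kinds of threads:
\begin{itemize}
\item[--] the edges between a post and some $z_j$,
\item[--] the \emph{inner} threads between consecutive posts on some $P_i$,
\item[--] the $2k$ \emph{outer} threads between a post and $y$ or $y'$.
\end{itemize}
We define $S(y):=S(y'):=\emptyset$ and $S(z_j):=\{j\}$. A post on $P_i$
that is adjacent to $z_j$ gets the set $\{i,j\}$. Then (T2) is clear.
The junctions whose set contains $j$ are $z_j$, its neighbors, and the
posts on $P_j$. As $z_j$ has a neighbor on $P_j$, (T1) holds.

The gated threads are the outer threads and those inner threads whose
ends have different neighbors in $Z$. This gives (T3). By (C1) every
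gated thread $T$ has length at least $6k+7$. As there are only $2k$
outer threads, we can choose $o(T)\in\{2,\ldots,2k+2\}$ such that
\begin{equation}\label{eq:outer}
\text{$\ell(T)-o(T)$ is not the length of an outer thread}.
\end{equation}
We use $o(T)$ as the offset at both ends of $T$. Then (T4) holds, and no
gate is adjacent to a junction or to another gate.

The closed junctions are $y$, $y'$, and the posts. The closed threads
are the inner and the outer ones. Together they form the connected
graph $H-\{z_1,\ldots,z_k\}$, and every thread has a closed end. Let
$\psi$ be the shadow of an embedding of $H$ into some $H\otimes G$.

\medskip\noindent\textit{Claim.} $\psi$ maps posts to posts, and it maps
$\{z_1,\ldots,z_k\}$ into itself.

\medskip\noindent\textit{Proof of the claim.} Let $u$ be a post adjacent
to $z_j$. The vertices $\psi(u)$ and $\psi(z_j)$ are adjacent, and by
(P3) each of them is a junction or a gate. So both are junctions. Posts
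are closed and have degree $3$, whereas $\deg(z_j)\ge4$. By (P2) we get
$\psi(z_j)\in Z$. Neither $y$ nor $y'$ is adjacent to a junction. Hence
$\psi(z_j)\in\{z_1,\ldots,z_k\}$, and its neighbor $\psi(u)$ is a
post.\hfill$\dashv$

\medskip
The claim gives (R1). For (R2) assume that $T$ stalls on $T'$. Then an
end of $T$ is mapped to a gate. By the claim this end is $y$ or $y'$, so
$T$ is an outer thread. Moreover $\ell(T)=o(T')$ or
$\ell(T)=\ell(T')-o(T')$. The former contradicts $\ell(T)\ge6k+7$, and
the latter contradicts~\eqref{eq:outer}.

For (R3) let $\psi$ map a closed thread $T$ isomorphically onto a thread
$T'$, and let $w$ be an end of $T$. If $w$ is a post, then so is
$\psi(w)$. Otherwise $w\in\{y,y'\}$, and $T$ is an outer thread. Then
the junction $\psi(w)$ is not a post, by (P2) and $\deg(w)\ge4$. It is
not one of the $z_j$ either, because all threads at $z_j$ have length
$1$. So $\psi(w)\in\{y,y'\}$. In both cases $\psi(w)$ is closed.

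By Lemma~\ref{lem:periodic} the template is rigid.
\end{proof}

\section{The reduction}\label{sec:reduction}
We call a graph \emph{$k$-good} if it is a long subdivision of $X_k$,
the line graph of a long subdivision of $X_k$, or a trimmed
$(6k+7)$-ample $(k+2,k)$-constellation. It remains to find such graphs
in the given class.

\begin{lem}\label{lem:wallgood}
For every $k\ge4$ there is an $f$ such that every graph with $W_f$ as an
induced minor has a $k$-good induced subgraph.
\end{lem}

\begin{proof}
Let $X'$ be a long subdivision of $X_k$. It is planar and has maximum
degree $3$, so some wall $W_t$ contains a subdivision of $X'$ as a
subgraph. By keeping only widely spaced rows and columns, we see that
for sufficiently large $r$ every subdivision of $W_r$ has an induced
subgraph that arises from $W_t$ by subdividing every edge at least
once. In this graph we can remove any edge of $W_t$ by deleting
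vertices. So every subdivision of $W_r$ contains an induced subdivision
of $X'$, which is again a long subdivision of $X_k$.

The line graph of a subgraph is an induced subgraph of the line graph.
Hence the result follows from Theorem~\ref{theo:walls}.
\end{proof}

The next lemma is a weak form of results in~\cite{chs16}. The appendix
gives a short direct proof.

\begin{lem}\label{lem:ample}
For all $r,d,s,l$ there are $s',l'$ such that every
$(s',l')$-constellation contains
\begin{itemize}
\item[(i)] $K_{r,r}$ as a subgraph, or
\item[(ii)] $W_r$ as an induced minor, or
\item[(iii)] a $d$-ample $(s,l)$-constellation as an induced subgraph.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:trim}
Every $(6k+7)$-ample $\big(k+2,\,k\cdot(k+2)^2\big)$-constellation has a
$k$-good induced subgraph.
\end{lem}

\begin{proof}
Let $Z$ be the independent set. Replace every path by a minimal subpath
on which all vertices of $Z$ have a neighbor. By (C1) this subpath has
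at least two vertices. By minimality, its first vertex is the only
neighbor on it of some $y\in Z$, and its last vertex is the only
neighbor on it of some $y'\in Z\setminus\{y\}$. At least $k$ paths yield
the same pair $(y,y')$. We keep $k$ of them together with $Z$.
\end{proof}

Now we can prove our main results.

\begin{proof}[Proof of Theorem~\ref{theo:minors}]
If $\K$ contains all cliques, or all bicliques $K_{r,r}$, then
$\pEmb(\K)$ is \Wone-hard, in the second case by
Theorem~\ref{theo:lin}. So assume otherwise. By Ramsey's Theorem, a
graph with a sufficiently large biclique as a subgraph contains a large
clique or a large induced biclique. As $\K$ is hereditary, there is an
$r_0$ such that no graph in $\K$ has $K_{r_0,r_0}$ as a subgraph.

Suppose that there is no $r$ as in the statement. Then the graphs in
$\K$ have arbitrarily large walls or arbitrarily large bicliques as
induced minors.

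\medskip\noindent\textit{Claim.} For every $k\ge4$ the class $\K$
contains a $k$-good graph.

\medskip\noindent\textit{Proof of the claim.} If the graphs in $\K$ have
arbitrarily large walls as induced minors, we use
Lemma~\ref{lem:wallgood}. Otherwise fix $r\ge r_0$ such that none of
them has $W_r$ as an induced minor. By Theorem~\ref{theo:chs}, the class
$\K$ contains an $(s',l')$-constellation for all $s'$ and $l'$. The
outcomes (i) and (ii) of Lemma~\ref{lem:ample} are excluded. So $\K$
contains a $d$-ample $(s,l)$-constellation for all $d,s,l$, and we are
done by Lemma~\ref{lem:trim}.\hfill$\dashv$

\medskip
Let $(G,k)$ be an instance of the clique problem, where without loss of
generality $k\ge4$. Being $k$-good is decidable, so we can enumerate
$\K$ until we meet a $k$-good graph $H$. Then we compute a rigid
$k$-template on $H$ as in the proof of Lemma~\ref{lem:subdivision},
\ref{lem:line}, or~\ref{lem:constellation}. The time needed so far, and
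hence the size of $H$, is bounded by a computable function of $k$.

Finally we output $(H,H\otimes G)$. The graph $H\otimes G$ has at most
$|V(H)|\cdot|V(G)|^4$ vertices and can be constructed in time
polynomial in this number. By Lemma~\ref{lem:clique} this is an
fpt-reduction from the clique problem to $\pEmb(\K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Theorem~\ref{theo:minors}, either $\pEmb(\K)$ is \Wone-hard, or there
is one $r$ for which Theorem~\ref{theo:ccfl} applies to all graphs in
$\K$.
\end{proof}

\begin{rem}
Color coding~\cite{ayz} finds an $h$-vertex pattern $H$ in an
$n$-vertex graph in time $2^{O(h)}\cdot n^{\tw(H)+O(1)}$. So for every
recursively enumerable hereditary class, the problem $\pEmb(\K)$ is
\Wone-hard or can be solved in time $2^{O(h)}\cdot n^{h^{o(1)}}$.
\end{rem}

\section{Exact dichotomies}\label{sec:exact}
In this section we record some cases in which the gap in
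Theorem~\ref{theo:main} disappears.

\begin{cor}\label{cor:exact}
Let $\K$ be a recursively enumerable hereditary class that
\begin{itemize}
\item[(a)] has bounded degree, or
\item[(b)] excludes some graph as a minor, or
\item[(c)] excludes some forest as an induced minor.
\end{itemize}
Then $\pEmb(\K)$ is fixed-parameter tractable if $\K$ has bounded
tree-width, and \Wone-hard otherwise.
\end{cor}

\begin{proof}
The algorithm is from~\cite{plevoi,ayz}. Assume that $\K$ has unbounded
tree-width. Then its graphs have arbitrarily large walls as induced
minors, in case (a) by~\cite{kor} and in case (b) by~\cite{aakst}. For
(c) we use that for every $r$ and every forest $F$, a graph of
sufficiently large path-width contains $K_r$ as a subgraph, or one of
$K_{r,r}$ and $F$ as an induced minor~\cite{chs18}. In all three cases
Theorem~\ref{theo:minors} gives hardness.
\end{proof}

We needed $\K$ to be hereditary only in order to discard the unwanted
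part of a pattern. This can also be done by prescribing its image. So
consider:
\problem{$\pPin(\K)$}{Graphs $H\in\K$ and $G$, a set $U\subseteq V(H)$,
and a map $\rho:U\to V(G)$}{$|V(H)|$}{Decide whether $\rho$ extends to an
embedding of $H$ into $G$}

\begin{theo}
Theorems~\ref{theo:main} and~\ref{theo:minors} and
Corollary~\ref{cor:exact} hold for $\pPin(\K)$ and every recursively
enumerable class $\K$, whether hereditary or not.
\end{theo}

\begin{proof}
The color-coding algorithm can respect prescribed images, which gives
tractability for bounded tree-width.

Let $\K'$ be the class of all induced subgraphs of graphs in $\K$. It is
hereditary and recursively enumerable. If $\K$ satisfies the condition
for hardness in one of the three statements, then so does $\K'$. Hence
there is an fpt-reduction from the clique problem to $\pEmb(\K')$. Let
$(H',G')$ be an instance that it produces. By enumerating $\K$ we find
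$H\in\K$ and $U\subseteq V(H)$ such that $H-U$ is isomorphic to $H'$.
We obtain $G$ from $G'$ by adding, for every $u\in U$, a new vertex
$\rho(u)$ adjacent to all other vertices of $G$. Then $\rho$ extends to
an embedding of $H$ into $G$ if and only if $H'$ embeds into $G'$.
\end{proof}

\section*{Appendix}
\begin{proof}[Proof of Lemma~\ref{lem:ample}]
Let $t:=\max\{3,|V(W_r)|\}$ and $c:=t^3rd+2$. By Ramsey's Theorem we can
choose $s'$ such that every graph on $s'$ vertices has an independent
set of size $s$ or a clique of size $c$.

Consider an $(s',l')$-constellation with independent set $Z$. The
\emph{trace} of a path $v_1\ldots v_j$ outside $Z$ is the sequence
$(Z_1,\ldots,Z_j)$, where $Z_i$ is the set of neighbors of $v_i$ in $Z$.
The \emph{type} of one of the $l'$ paths is the set of traces of its
subpaths with at most $d$ vertices. The number of types is bounded in
terms of $s'$ and $d$. So for sufficiently large $l'$ there are
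$\max\{l,r,t^2\}$ paths of the same type, and we delete all other
paths.

If some set in a trace of this type has at least $r$ elements, then
these elements have a common neighbor on each of $r$ paths, and (i)
holds. So assume that all these sets have fewer than $r$ elements.

Call two vertices of $Z$ \emph{near} if they occur in a common trace of
the type. If there are $s$ vertices no two of which are near, then
together with $l$ of the paths they give (iii). Otherwise there is a
set $C\subseteq Z$ of $c$ pairwise near vertices. For every pair
$e\subseteq C$ fix a shortest trace of the type in which both elements
of $e$ occur. Then one of them occurs only in the first set of the
trace, and the other only in the last set. Let $A(e)$ be the set of all
other vertices of $Z$ that occur in this trace. We have $|A(e)|<rd$.

Choose a $t$-element set $C'\subseteq C$ uniformly at random. The
probability that it contains a pair $e$ and an element of $A(e)$ is at
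most
\[
\binom t2\cdot(t-2)\cdot\frac{rd}{c-2}<1.
\]
Fix a set $C'$ for which this does not happen. For every pair
$e\subseteq C'$ take a subpath with the chosen trace, using a different
path of the constellation for each pair. These subpaths and $C'$ induce
a subdivision of $K_t$ in which every edge is subdivided at least once.
Such a graph has every graph on at most $t$ vertices as an induced
minor. Hence (ii) holds.
\end{proof}

\end{document}
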